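\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RCAo}{\mathsf{RCA}_0}
\newcommand{\WKLo}{\mathsf{WKL}_0}
\newcommand{\ACAo}{\mathsf{ACA}_0}
\newcommand{\ATRo}{\mathsf{ATR}_0}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\limp}{\Rightarrow}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\begin{document}

\title{Reverse mathematics, integral domains,\\
  and the Hilbert Basis Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Call a countable commutative ring Noetherian if it has no infinite
  ascending sequence of ideals.  The general form of the Hilbert Basis
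  Theorem says that if $R$ is Noetherian then so is $R[x]$.  We prove
  that this theorem is equivalent over $\RCAo$ to arithmetical
  comprehension, even when it is restricted to integral domains.  It
  is therefore far stronger than the special form for polynomial rings
  over a field, which is known to be equivalent to the well
  orderedness of $\omega^\omega$.  We also answer a question of
  Hatzikiriakou and Simpson, by showing that the ascending chain
  condition for one specific commutative ring, due to Nagata, is
  equivalent over $\RCAo$ to the well orderedness of $\omega^\omega$.
  Over $\ACAo$, every $\Pi^1_1$ sentence is equivalent to the
  ascending chain condition for some computable integral domain.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

In \emph{reverse mathematics} one measures a theorem by finding axioms
of second-order arithmetic which are both sufficient and necessary for
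proving it.  We follow Simpson's book \cite{sosoa} for the base theory
$\RCAo$ and the stronger systems $\WKLo$, $\ACAo$ and $\ATRo$.  Our
subject is the ascending chain condition in commutative algebra.

Two statements go by the name of the \emph{Hilbert Basis Theorem}.
The \emph{special form} says that $K[x_1,\ldots,x_n]$ is Noetherian
for every field $K$ and every $n$.  Simpson \cite[Theorem 2.7]{hbt}
showed that it is equivalent over $\RCAo$ to $\WO(\omega^\omega)$, the
assertion that $\omega^\omega$ is well ordered.  Hatzikiriakou and
Simpson \cite{hs} later obtained the same classification for the
ascending chain condition on two-sided ideals in the rational group
algebra of the infinite symmetric group.  The \emph{general form},
which is the one usually found in textbooks, says:
\begin{center}
  if $R$ is a Noetherian ring, then $R[x]$ is a Noetherian ring.
\end{center}
Here, as in \cite{hs}, the ascending chain condition means that there
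is no infinite ascending sequence of ideals.

The main result of this paper, Theorem \ref{thm:main}, is that
\emph{the general form is equivalent over $\RCAo$ to $\ACAo$, and so
  is its restriction to integral domains}.  The two forms thus have
very different foundational status.  The special form follows from
$\Sigma^0_2$ induction (see \cite{comparing}) and holds in every
$\omega$-model of $\RCAo$.  The general form implies that the Turing
jump of every set exists, and its first-order consequences over
$\RCAo$ are exactly those of Peano arithmetic.  Moreover, the strength
of the special form comes from letting the number of indeterminates
vary, while the general form reaches its full strength with one
indeterminate and coefficient rings of Krull dimension two.

The closest earlier work on general Noetherian rings in reverse
mathematics is that of Conidis.  He showed that the theorem
``Artinian implies Noetherian'' is equivalent to $\WKLo$
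\cite{conidis-artin}.  He has also studied the finiteness of the set
of minimal primes \cite{conidis-talk}, and the combinatorial lemma on
monomials which underlies the usual proofs of the basis theorem
\cite{conidis-mdc}.  In constructive algebra, Richman \cite{richman}
and Seidenberg \cite{seidenberg} proved a basis theorem under
additional hypotheses which include coherence; see
\cite[Chapter VIII]{mrr}.  Coquand and Persson \cite{cp} and Kuroki
\cite{kuroki} proved versions in which the chain condition is replaced
by an inductive definition or an ordinal bound.  We know of no earlier
determination of the strength of the general form.  Our equivalence
holds for the chain condition of Richman and Seidenberg as well.

We also take up a question from \cite[\S1]{hs}.  The authors asked for
one specific commutative ring whose basis theorem is not
finitistically reducible.  We show in Theorem \ref{thm:nagata} that
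Nagata's Noetherian ring of infinite dimension \cite{nagata} is such a
ring: its ascending chain condition is equivalent over $\RCAo$ to
$\WO(\omega^\omega)$.  Theorem \ref{thm:tree} shows that basis
theorems for single commutative rings attain every $\Pi^1_1$ level of
strength over $\ACAo$.

Here is the idea of the reversal.  Given a one-to-one function $h$, we
build a ring $R$ in stages, adjoining at stage $s$ the coefficients of
a polynomial $W_s\in R[x]$.  When $h$ takes a small value, several
earlier polynomials $W_m$ are declared to be multiples $\psi_mW_s$ of
the newest one.  The multipliers $\psi_m$ have prescribed common
zeros, which keep each $W_n$ outside the ideal generated by its
predecessors.  But their degrees are so large that the determinants
formed from previously named elements of $R$ cannot detect the new
common zeros.  The collapse is therefore harmless in $R[x]$, yet it
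destroys any ascending sequence in $R$ which was committed too early.
Three ingredients are borrowed.  The bookkeeping uses Dekker's true
stages \cite{dekker}.  Making vectors dependent by means of fresh
scalars goes back to Metakides and Nerode \cite{mn}.  The passage to
an integral domain is an effective version of a construction of
Ferrand and Raynaud \cite{fr}, in the form developed by Olberding
\cite{olberding}.

We adopt the following conventions.  We write $\NN=\{0,1,2,\ldots\}$.
Rings are countable and commutative with $1$, and are coded as in
\cite[\S III.5]{sosoa}.  If $G$ is a subset of a $B$-module, $BG$ is
the submodule which it generates.  Within $\RCAo$ this submodule need
not exist as a set, and $g\in BG$ abbreviates a $\Sigma^0_1$ formula.
We freely use Gauss's lemma for polynomial rings over a field $L$, and
linear algebra over $L[t]$.  These facts are witnessed by algorithms
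which are primitive recursive in the field operations, and they are
available in $\RCAo$.

The paper is organized in this way.  In \S\ref{sec:acc} we compare
several chain conditions and prove the basis theorem in $\ACAo$.  In
\S\ref{sec:ring} we construct the ring $R$ and an ascending sequence
of ideals in $R[x]$.  In \S\ref{sec:minors} we recover the range of
$h$ from any ascending sequence in $R$.  In \S\ref{sec:domain} we
replace $R$ by an integral domain and obtain the main theorem.
Basis theorems for single rings are treated in \S\ref{sec:single}, and
\S\ref{sec:future} lists some open questions.

\section{Chain conditions and the upper bound}
\label{sec:acc}

This section contains the definitions and the easy half of the main
theorem.

\begin{dfn}
  \label{dfn:acc}
  We work in $\RCAo$.
  \begin{enumerate}
  \item A ring is \emph{Noetherian} if there is no sequence of ideals
    $\langle I_k\rangle_{k\in\NN}$ with $I_k\subsetneq I_{k+1}$ for
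    all $k$.
  \item Let $E$ be a $B$-module and let $E'$ be a $\Sigma^0_1$
    definable submodule.  We say that $E/E'$ is \emph{RS-Noetherian}
    (for Richman and Seidenberg) if, for every sequence
    $G_0\subseteq G_1\subseteq\cdots$ of finite subsets of $E$, there
    is a $k$ such that $G_{k+1}\subseteq BG_k+E'$.  We omit $E'$ when
    it is $0$.  A ring is RS-Noetherian if it is so as a module over
    itself.
  \item A ring is \emph{Hilbertian} \cite{hbt} if, for every sequence
    $\langle a_i\rangle_{i\in\NN}$ of its elements, there is a $k$
    such that every $a_i$ lies in the ideal generated by
    $a_0,\ldots,a_k$.
  \end{enumerate}
\end{dfn}

\begin{lem}
  \label{lem:defs}
  Provably in $\RCAo$, Hilbertian rings are RS-Noetherian and
  RS-Noetherian rings are Noetherian.  Provably in $\ACAo$, each of
  the three conditions is equivalent to the finite generation of all
  ideals.
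\end{lem}

\begin{proof}
  For the first implication, list the elements of $G_0,G_1,\ldots$ in
  a single sequence.  For the second, given an ascending sequence
  $\langle I_k\rangle_{k\in\NN}$, let $a_k$ be the least element of
  $I_{k+1}\setminus I_k$ and put $G_k=\{a_i\mid i<k\}$.

  Now assume $\ACAo$.  Every sequence generates an ideal which exists
  as a set, so a ring whose ideals are all finitely generated is
  Hilbertian.  In an ideal which is not finitely generated we can
  recursively choose $a_k\notin(a_0,\ldots,a_{k-1})$, and this gives
  an ascending sequence of ideals.
\end{proof}

\begin{thm}
  \label{thm:upper}
  It is provable in $\ACAo$ that if $R$ is Noetherian then so is
  $R[x_1,\ldots,x_n]$, for every $n$.
\end{thm}

\begin{proof}
  This is the usual argument.  Order the monomials by degree and then
  lexicographically.  Let $\langle I_k\rangle_{k\in\NN}$ be an
  ascending sequence of ideals in $R[x_1,\ldots,x_n]$.  By
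  arithmetical comprehension choose $f_k\in I_{k+1}\setminus I_k$ with
  least possible leading monomial.  Now $\ACAo$ proves that $\NN^n$ is
  well partially ordered \cite[Lemma 3.6]{hbt}, and it proves Ramsey's
  theorem for pairs.  So there are $k_0<k_1<\cdots$ such that the
  leading monomial of each $f_{k_i}$ divides that of $f_{k_{i+1}}$.
  Let $a_i$ be the leading coefficient of $f_{k_i}$.  If
  $a_i\in(a_0,\ldots,a_{i-1})$, we could cancel the leading term of
  $f_{k_i}$ by an element of $I_{k_i}$, contrary to the choice of
  $f_{k_i}$.  Hence the ideals $(a_0,\ldots,a_i)$ form an ascending
  sequence in $R$.
\end{proof}

\section{A ring built from true stages}
\label{sec:ring}

Throughout this section and the next we work in $\RCAo$.  We fix a
one-to-one function $h:\NN\to\NN$, an infinite field $\FF$, and
distinct elements $\tau_0,\tau_1,\ldots$ of $\FF$.  From these data we
construct a ring $R$ such that $R[x]$ is not Noetherian.

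\begin{dfn}
  \label{dfn:forest}
  Let $m^+$ be the least $s>m$ with $h(s)<h(m)$, if there is one.  Put
  \[
  C_s=\{m\mid m^+=s\},\qquad
  L_s=\{0,\ldots,s\}\setminus(C_0\cup\cdots\cup C_s).
  \]
  We regard $m^+$ as the parent of $m$ in a forest.  Let
  $X_s=\{s\}\cup\bigcup_{m\in C_s}X_m$ be the set consisting of $s$
  and its descendants, and put
  \[
  d_m=(h(m)+2)!-1.
  \]
  When $m^+$ is defined, put
  \[
  Z_m=X_{m^+}\setminus X_m,\qquad \delta_m=d_m-d_{m^+}.
  \]
\end{dfn}

Note that $L_s=(L_{s-1}\setminus C_s)\cup\{s\}$ for $s>0$, and that
$h(m)\le h(s)$ for all $m\in L_s$.  The sets $X_m$ with $m\in L_s$
partition $\{0,\ldots,s\}$.  Along any path $m,m^+,m^{++},\ldots$ the
values of $h$ decrease, and the sets $Z_m,Z_{m^+},\ldots$ are pairwise
disjoint.  We have $d_m\ge1$.  Since $h(m)\ge h(m^+)+1$, we also have
\begin{equation}
  \label{eq:delta}
  \delta_m\ \ge\ (h(m^+)+2)\cdot(h(m^+)+2)!.
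\end{equation}

\begin{dfn}
  \label{dfn:psi}
  At stage $s$ we introduce a new indeterminate $c_s$ and, for each
  $m\in C_s$, two polynomials
  \[
  \chi_m=\sum_{j<\delta_m}\chi_{m,j}x^j,\qquad
  \gamma_m=\sum_{j\le\delta_m}\gamma_{m,j}x^j
  \]
  whose coefficients are new indeterminates.  Let $K_s$ be the field
  of rational functions over $\FF$ in the indeterminates of stages
  $\le s$.  Put $A_s=K_s[t]$, $K=\bigcup_sK_s$ and $A=K[t]$.

  For $m\in C_s$ let $\pi_m=\prod_{n\in Z_m}(t-\tau_n)$.  Let
  $y_m\in A_s$ be the Lagrange interpolation polynomial with
  $y_m(\tau_n)=c_n$ for all $n\in Z_m$.  Define
  \[
  \psi_m=(x-y_m)\chi_m+\pi_m\gamma_m
  =\sum_{j\le\delta_m}\psi_{m,j}x^j\ \in\ A_s[x].
  \]
\end{dfn}

Evaluating at $t=\tau_n$ and $x=c_n$, we find that
\begin{equation}
  \label{eq:zeros}
  \psi_m(\tau_n,c_n)=0\ \text{ for } n\in Z_m,\qquad
  \psi_m(\tau_n,c_n)\ne0\ \text{ for } n\in X_m.
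\end{equation}
Indeed, in the second case $\gamma_{m,0}$ occurs with the nonzero
coefficient $\pi_m(\tau_n)$.

\begin{dfn}
  \label{dfn:R}
  Let $M_s$ be the free $A_s$-module with basis $w_{m,j}$, where
  $m\in L_s$ and $j\le d_m$.  Let $R_s=A_s\oplus M_s$ be the
  $A_s$-algebra in which any two elements of $M_s$ have product $0$.
  For $m\in L_s$ put
  \[
  W_m=\sum_{j\le d_m}w_{m,j}x^j,
  \]
  and let $U_s\subseteq M_s[x]$ be the $A_s[x]$-module generated by
  these polynomials.  We define a ring homomorphism $R_{s-1}\to R_s$
  as follows.  It extends the inclusion $A_{s-1}\subseteq A_s$.  It
  fixes $w_{m,j}$ when $m\notin C_s$.  When $m\in C_s$, it sends
  $w_{m,j}$ to the coefficient of $x^j$ in $\psi_mW_s$.  Thus
  \[
  W_m\mapsto\psi_mW_s\qquad\text{for } m\in C_s.
  \]
\end{dfn}

Since $h$ is one-to-one and $h(m)\le h(s)$ on $L_s$, we have
\begin{equation}
  \label{eq:rank}
  \operatorname{rank}_{A_s}R_s\ \le\ 1+\sum_{e\le h(s)}(e+2)!
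  \ \le\ (h(s)+3)!.
\end{equation}
We write elements of $M_s[x]$ as $g=\sum g_{m,j}w_{m,j}$ with
$g_{m,j}\in A_s[x]$.  Then $g\in U_s$ if and only if
\begin{equation}
  \label{eq:U}
  g_{m,j+1}=x\,g_{m,j}\qquad\text{for all $m\in L_s$ and $j<d_m$},
\end{equation}
and in that case $g=\sum_mg_{m,0}W_m$.

\begin{lem}
  \label{lem:embed}
  The map $R_{s-1}\to R_s$ is one-to-one.  An element of $R_{s-1}[x]$
  is mapped into $U_s$ if and only if it belongs to $U_{s-1}$.
\end{lem}

\begin{proof}
  It suffices to consider elements $g\in M_{s-1}[x]$.  The image of
  $g$ has the same coordinates $g_{m,j}$ for $m\notin C_s$, and it has
  the new coordinates
  \begin{equation}
    \label{eq:new}
    g_{s,j}=\sum_{m\in C_s}\ \sum_{i\le\delta_m}\psi_{m,i}\,g_{m,i+j}
    \qquad(j\le d_s).
  \end{equation}
  The elements $\psi_{m,i}$ occurring here are linearly independent
  over $A_{s-1}[x]$.  Indeed, differentiation with respect to
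  $\gamma_{m,i}$ sends $\psi_{m,i}$ to $\pi_m\ne0$, and it annihilates
  the other $\psi_{m',i'}$ as well as $A_{s-1}[x]$.

  If all $g_{s,j}$ vanish, it follows that $g_{m,i+j}=0$ for all
  $m\in C_s$, $i\le\delta_m$ and $j\le d_s$.  This accounts for all of
  the coordinates with $m\in C_s$, and proves the first assertion.  In
  the same way, the equations $g_{s,j+1}=xg_{s,j}$ for $j<d_s$ are
  equivalent to the equations $g_{m,i+j+1}=xg_{m,i+j}$ for $m\in C_s$,
  $i\le\delta_m$ and $j<d_s$.  As $d_s\ge1$, the sum $i+j$ takes every
  value $<d_m$.  The second assertion now follows from (\ref{eq:U}).
\end{proof}

By Lemma \ref{lem:embed}, equality in the direct limit of the rings
$R_s$ is decidable.  So the direct limit exists, and we write it as
\[
R=\bigcup_sR_s=A\oplus M,\qquad M=\bigcup_sM_s.
\]
The $A$-module $M$ is torsion-free.  By the same lemma, the set
$U=\bigcup_sU_s$ exists.  It is an ideal of $R[x]$, because it is an
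$A[x]$-module and is annihilated by $M$.

\begin{thm}
  \label{thm:chain}
  There is an ascending sequence $\langle I_k\rangle_{k\in\NN}$ of
  ideals of $R[x]$ whose union is $U$.
\end{thm}

\begin{proof}
  Let $g\in U_s$ and $n\le s$, and let $m\in L_s$ be such that
  $n\in X_m$.  Say that $g$ \emph{vanishes at $n$} if
  $g_{m,0}(\tau_n,c_n)=0$.

  We check that this does not depend on $s$.  If $g\in U_{s-1}$, then
  at stage $s$ we have
  \[
  g_{s,0}=\sum_{m\in C_s}\psi_m\,g_{m,0}.
  \]
  Suppose $n\in X_m$ with $m\in C_s$.  Then $n\in Z_{m'}$ for every
  other $m'\in C_s$.  So by (\ref{eq:zeros}), the value
  $g_{s,0}(\tau_n,c_n)$ is $g_{m,0}(\tau_n,c_n)$ times a nonzero
  scalar.  For the other $n<s$ the relevant coordinate is unchanged.
  Moreover $s\in Z_m$ for all $m\in C_s$, so $g$ vanishes at $s$.

  Thus vanishing at $n$ is a well defined, decidable property of
  elements of $U$, and each element of $U_s$ vanishes at every $n>s$.
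  By $\Delta^0_1$ comprehension we may form the sequence
  \[
  I_k=\{g\in U\mid g\text{ vanishes at every }n\ge k\}.
  \]
  Each $I_k$ is an ideal, and $I_k\subseteq I_{k+1}$.  We have
  $U_k\subseteq I_{k+1}$, while $W_k$ does not vanish at $k$.  Hence
  $W_k\in I_{k+1}\setminus I_k$ and $U=\bigcup_kI_k$.
\end{proof}

\section{Minors and ascending sequences}
\label{sec:minors}

We keep the setting of \S\ref{sec:ring}.  Our goal is to show that $R$
is RS-Noetherian unless the range of $h$ exists.  With a view to
\S\ref{sec:domain}, we prove this for all of the $A$-modules $R^l$.

\begin{dfn}
  Let $L$ be a field, and let $E$ be a free $L[t]$-module with a given
  finite basis.  A finite set $G\subseteq E$ is \emph{$\beta$-tame} if
  no nonzero minor of the matrix of coordinates of $G$ is a product of
  more than $\beta$ nonconstant polynomials.
\end{dfn}

\begin{lem}
  \label{lem:tame}
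  Let $G_0\subseteq\cdots\subseteq G_j$ be finite subsets of $E$ which
  generate strictly increasing submodules, all of the same rank.  If
  $G_0$ is $\beta$-tame, then $j\le\beta$.
\end{lem}

\begin{proof}
  Let $\rho$ be the common rank.  If $\rho=0$ then $j=0$.  Otherwise
  let $\Delta_i$ be the greatest common divisor of the
  $\rho\times\rho$ minors of $G_i$.  A basis of $L[t]G_i$ is obtained
  from a basis of $L[t]G_{i+1}$ by a square matrix whose determinant
  is nonconstant.  Up to a unit, this determinant is
  $\Delta_i/\Delta_{i+1}$.  So if $j>0$, every nonzero
  $\rho\times\rho$ minor of $G_0$ is a product of $j$ nonconstant
  polynomials.
\end{proof}

The next lemma says that a polynomial of small degree cannot detect a
common root.

\begin{lem}
  \label{lem:root}
  Let $L$ be a field containing $\FF$ and let $S$ be a finite set.
  For $m\in S$ let $\xi_m$ be a polynomial in $x$ of degree
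  $\delta_m\ge\delta\ge1$ with indeterminate coefficients.  Let $Q$ be
  a nonzero polynomial over $L$ in these coefficients and possibly
  other indeterminates.  Assume that the total degree of $Q$ in the
  coefficients of the $\xi_m$ is at most $\delta$.  Then $Q$ remains
  nonzero under the substitution
  \[
  \xi_m=(x-c)\chi_m\qquad(m\in S),
  \]
  where $c$ is a new indeterminate and $\chi_m$ is a polynomial of
  degree $\delta_m-1$ whose coefficients are new indeterminates.
\end{lem}

\begin{proof}
  The linear forms $\xi_m(\tau_i)$, for $m\in S$ and $i\le\delta$, are
  linearly independent.  After a linear change of the coefficients of
  the $\xi_m$, we may assume that these forms are among the variables
  of $Q$.  Suppose that the substitution annihilates $Q$.  Fix
  $i\le\delta$ and put $c=\tau_i$.  Multiplication by $x-\tau_i$ maps
  the polynomials of degree $<\delta_m$ onto the hyperplane
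  $\xi_m(\tau_i)=0$.  Hence $Q$ becomes zero when the variables
  $\xi_m(\tau_i)$, $m\in S$, are all set to zero.  So every monomial
  of $Q$ contains one of them.  As this holds for each of the
  $\delta+1$ values of $i$, we contradict the assumption on the
  degree.
\end{proof}

We now come to the key lemma.  The point is that $\beta$ does not
depend on $s$.

\begin{lem}
  \label{lem:key}
  Let $l\ge1$, and let $s_0$ be such that $h(s)\ge l$ for all $s>s_0$.
  Let $G\subseteq R_{s_0}^l$ be finite, and let $\eta$ bound the
  degrees in $t$ of its coordinates at stage $s_0$.  Given $r$, put
  \[
  \kappa=r\cdot\max_{m\le s_0}h(m),\qquad
  \beta=\kappa+r\eta+\kappa\,(s_0+1+r\eta).
  \]
  If $s\ge s_0$ and $R_s^l$ has rank $\le r$ over $A_s$, then $G$ is
  $\beta$-tame in $R_s^l$.
\end{lem}

\begin{proof}
  Let $Y=\{m\mid s_0<m^+\le s\}$.  For $m\in L_{s_0}$, follow the path
  $m,m^+,\ldots$ until it reaches an element $m'$ of $L_s$.  In
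  $R_s[x]$ we then have
  \begin{equation}
    \label{eq:path}
    W_m=\psi_m\psi_{m^+}\cdots W_{m'},
  \end{equation}
  with one factor for each node of the path before $m'$.  These nodes
  belong to $Y$, and there are at most $h(m)$ of them.

  For $m\in Y$ let $\xi_m$ be a polynomial of degree $\delta_m$ with
  new indeterminate coefficients.  Using (\ref{eq:path}) with $\xi$ in
  place of $\psi$, we obtain a matrix over $A_{s_0}[\xi]$.  It
  specializes to the matrix of coordinates of $G$ in $R_s^l$, whose
  columns we index by the basis elements.  Let $\Delta\in A_s$ be a
  nonzero minor of the latter matrix.  Then $\Delta=Q(\psi)$, where
  $Q\in A_{s_0}[\xi]$ is the corresponding minor of the former.  The
  total degree of $Q$ in $\xi$ is at most $\kappa$, and its degree in
  $t$ is at most $r\eta$.  Choose a monomial $\xi^\mu$ of $Q$ of
  maximal total degree, and let $q\in A_{s_0}$ be its nonzero
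  coefficient.

  Let $\Gamma$ be the set of coefficients of the $\gamma_m$ for
  $m\in Y$.  Let $L$ be the field generated over $\FF$ by the other
  indeterminates of stages $\le s$.  Thus $K_{s_0}\subseteq L$ and
  $K_s=L(\Gamma)$ and $\Delta\in L[\Gamma,t]$.

  \medskip\noindent\emph{Claim.}  If $n>s_0$ and $q(\tau_n)\ne0$, then
  $\Delta(\tau_n)\ne0$.

  \medskip Let $Q_n$ be the result of putting $t=\tau_n$ in $Q$.  It
  is a nonzero polynomial over $K_{s_0}$.  Let
  $S=\{m\in Y\mid n\in Z_m\}$.  For $m\in S$ we have
  $\psi_m(\tau_n,x)=(x-c_n)\chi_m$.  For $m\in Y\setminus S$ we have
  $\pi_m(\tau_n)\ne0$, so $\psi_m(\tau_n,x)$ is obtained from
  $\gamma_m$ by an invertible affine change of variables over $L$.
  It therefore suffices to show that $Q_n$ remains nonzero when we put
  $\xi_m=(x-c_n)\chi_m$ for $m\in S$ and leave the other $\xi_m$
  alone.  This is clear if $S$ is empty.

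  Otherwise $n\le s$.  Let $m^*\in L_s$ be such that $n\in X_{m^*}$.
  Every $m\in S$ is a proper descendant of $m^*$.  So the $\xi_m$ with
  $m\in S$ occur only in the columns belonging to the basis elements
  $w_{m^*,j}$, and the number of these columns is
  \[
  \delta=l\cdot(h(m^*)+2)!.
  \]
  A path contains at most one element of $S$, because the sets $Z_m$
  along it are disjoint.  Hence each matrix entry has degree $\le1$ in
  the coefficients of these $\xi_m$, and $Q_n$ has total degree
  $\le\delta$ in them.  On the other hand, for $m\in S$ we have
  $m^*\ge m^+>s_0$, so $h(m^+)\ge h(m^*)\ge l$.  By (\ref{eq:delta})
  this gives $\delta_m\ge\delta$.  Finally, $c_n$ and the coefficients
  of the $\chi_m$, $m\in S$, were introduced after stage $s_0$, so
  they are algebraically independent over $K_{s_0}$.  Lemma
  \ref{lem:root} now proves the claim.

  \medskip Suppose that $\Delta$ is a product of $j$ nonconstant
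  polynomials in $K_s[t]$.  By Gauss's lemma we may take the factors
  in $L[\Gamma,t]$.  At most $\kappa$ of them involve $\Gamma$.  Let
  $P\in L[t]$ be the product of the others, so that
  $j\le\kappa+\deg P$.  The polynomial $P$ divides every coefficient
  of $\Delta$ considered as a polynomial in $\Gamma$.  Now
  $\psi_{m,i}-\pi_m\gamma_{m,i}\in L[t]$, and $\xi^\mu$ has maximal
  degree.  So the coefficient of $\gamma^\mu$ in $\Delta$ is $q\Pi$,
  where $\Pi$ is a product of at most $\kappa$ of the polynomials
  $\pi_m$.

  Write $P=P_1P_2$ with $P_1$ dividing $q$ and $P_2$ dividing $\Pi$.
  Up to a unit, $P_2$ is a product of factors $t-\tau_n$, each
  occurring at most $\kappa$ times.  For each such $n$ we have
  $\Delta(\tau_n)=0$.  By the claim there are at most $s_0+1+\deg q$
  such $n$.  Since $\deg q\le r\eta$, we conclude that $j\le\beta$.
\end{proof}

\begin{thm}
  \label{thm:nochain}
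  Assume that the range of $h$ does not exist.
  \begin{enumerate}
  \item For each $l\ge1$, the $A$-module $R^l$ is RS-Noetherian.  In
    particular, $R$ is an RS-Noetherian ring.
  \item For each nonzero $\alpha\in A$, the $K[z]$-module
    $R[z]/\alpha R[z]$ is RS-Noetherian.  Here $z$ is a new
    indeterminate.
  \end{enumerate}
\end{thm}

\begin{proof}
  For part 1, suppose that $G_0\subseteq G_1\subseteq\cdots$ are
  finite subsets of $R^l$ with $G_{k+1}\not\subseteq AG_k$ for all
  $k$.  Since $h$ is one-to-one, bounded $\Sigma^0_1$ comprehension
  \cite[Theorem II.3.9]{sosoa} and $\Sigma^0_1$ bounding give a stage
  after which $h$ takes only values $\ge l$.  For each $k$ we can
  compute a later stage $\sigma(k)$ with
  $G_k\subseteq R_{\sigma(k)}^l$.  Let $\beta(k,r)$ be the number
  given by Lemma \ref{lem:key} for $G=G_k$ and $s_0=\sigma(k)$.  Given
  $r$, define by primitive recursion
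  \[
  k_0=0,\qquad k_{i+1}=k_i+\beta(k_i,r)+1,
  \]
  and put $b(r)=\max\{\sigma(k_i)\mid i\le r+1\}$.

  We claim that $R_s^l$ has rank $>r$ for every $s\ge b(r)$.  Suppose
  not.  The sets $G_k$ with $k\le k_{r+1}$ generate strictly
  increasing $A_s$-submodules of $R_s^l$, and each $G_{k_i}$ with
  $i\le r$ is $\beta(k_i,r)$-tame there.  By Lemma \ref{lem:tame}, the
  rank of $A_sG_{k_{i+1}}$ exceeds that of $A_sG_{k_i}$ for each
  $i\le r$.  So $A_sG_{k_{r+1}}$ has rank $>r$, which is absurd.

  By the claim and (\ref{eq:rank}), $h(s)=e$ implies
  $s<b(l\cdot(e+3)!)$.  Hence the range of $h$ exists by $\Delta^0_1$
  comprehension, a contradiction.  The assertion about the ring $R$
  follows, because $AG_k\subseteq RG_k$.

  For part 2, suppose that $G_k\subseteq R[z]$ and
  $G_{k+1}\not\subseteq K[z]G_k+\alpha R[z]$ for all $k$.  Choose
  $\sigma(k)$ so that $\alpha\in A_{\sigma(k)}$ and
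  $G_k\subseteq R_{\sigma(k)}[z]$.  For $s\ge\sigma(k)$, the module
  $(R_s/\alpha R_s)[z]$ is free over $K_s[z]$ of rank at most
  $(h(s)+3)!\cdot\deg\alpha$.  We take as its basis a $K_s$-basis of
  $R_s/\alpha R_s$.  The coordinates of the image of $G_k$ then have
  degree at most $\eta_k$, the largest degree in $z$ of an element of
  $G_k$.  So this image is $r\eta_k$-tame whenever the rank is
  $\le r$.  The argument for part 1 now applies with
  $\beta(k,r)=r\eta_k$, and again shows that the range of $h$ exists.
\end{proof}

\begin{rem}
  Theorems \ref{thm:chain} and \ref{thm:nochain} already show that the
  general form of the basis theorem implies $\ACAo$.  Classically, $M$
  is free on the elements $w_{m,j}$ for which $m^+$ is undefined.
  Thus $R$ is a presentation of the non-Noetherian ring
  $K[t,v_0,v_1,\ldots]/(v_iv_j\mid i,j\in\NN)$.  The presentation
  conceals the ascending sequences in $R$ but not those in $R[x]$.
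\end{rem}

\section{The basis theorem for integral domains}
\label{sec:domain}

In this section we replace $R$ by an integral domain and then prove
the main theorem.  We continue to work in $\RCAo$, now taking $\FF$ to
be an infinite field of characteristic $2$, such as $\FF_2(u)$.  Put
$B=A[z]=K[t,z]$ and $N=M[z]$, so that $R[z]=B\oplus N$.

\begin{lem}
  \label{lem:moda}
  Assume that the range of $h$ does not exist.  Then for each nonzero
  $a\in B$, the $B$-module $R[z]/aR[z]$ is RS-Noetherian.
\end{lem}

\begin{proof}
  Write $a=\alpha f$, where $\alpha\in A$ and the coefficients of
  $f=f_0z^l+f_1z^{l-1}+\cdots+f_l$ generate the unit ideal of $A$.

  We first show that $R[z]/fR[z]$ is RS-Noetherian.  This is trivial
  if $l=0$, so let $l\ge1$.  For $j\le l$ put
  $\phi_j=f_0z^j+\cdots+f_j$.  Since $f_0=\phi_0$ and
  $f_j=\phi_j-z\phi_{j-1}$, the $\phi_j$ generate the unit ideal of
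  $B$.  Modulo $f$, the polynomial $z^{l-j}\phi_j$ is congruent to one
  of degree $<l-j$.  Hence $z^i\phi_j$ is congruent to a polynomial of
  degree $<\max(i,l)$, for every $i$.  It follows that if $g\in R[z]$
  has degree $n\ge l$, then each $\phi_jg$ is congruent modulo $fR[z]$
  to a polynomial of degree $<n$.  These polynomials generate the same
  $B$-submodule as $g$ modulo $fR[z]$.  Repeating this step, we can
  effectively replace each generator by finitely many generators of
  degree $<l$.  The polynomials of degree $<l$ form an $A$-module
  isomorphic to $R^l$, so part 1 of Theorem \ref{thm:nochain} applies.

  The rest is a standard argument for extensions; compare
  \cite[\S III.2]{mrr}.  Let $G_0\subseteq G_1\subseteq\cdots$ be
  finite subsets of $R[z]$.  Applying the previous paragraph to the
  tails of this sequence, we see that
  $G_{k+1}\subseteq BG_k+fR[z]$ for infinitely many $k$.  This
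  condition is $\Sigma^0_1$.  So by searching we find
  $k_0<k_1<\cdots$ and finite sets $H_i\subseteq R[z]$ such that
  \[
  BG_{k_i+1}=BG_{k_i}+fBH_i.
  \]
  By part 2 of Theorem \ref{thm:nochain}, there is an $i$ with
  $H_{i+1}\subseteq B(H_0\cup\cdots\cup H_i)+\alpha R[z]$.  Put
  $k=k_{i+1}$.  Multiplying by $f$ gives
  $fH_{i+1}\subseteq BG_k+aR[z]$, and therefore
  $G_{k+1}\subseteq BG_k+aR[z]$.
\end{proof}

\begin{dfn}
  \label{dfn:D}
  The $B$-module $N$ is torsion-free, so it embeds in the vector space
  $V$ of fractions $v/b$ with $v\in N$ and $0\ne b\in B$.  Let
  $\langle v_s\rangle_{s\in\NN}$ be an enumeration of $V$.  Define a
  derivation $\partial:B\to V$ and a subring $D\subseteq B$ by
  \[
  \partial b=\sum_s\frac{\partial b}{\partial c_s}\,v_s,\qquad
  D=\{b\in B\mid\partial b\in N\}.
  \]
  The sum is finite, and $\partial c_s=v_s$.  The definition of $D$ is
  $\Sigma^0_1$.  By \cite[Lemma II.3.7]{sosoa} we can enumerate $D$
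  without repetitions, and we use this enumeration to code $D$ as an
  integral domain.  By the Leibniz rule, the map
  \[
  \iota:D\to R[z],\qquad \iota(b)=b+\partial b
  \]
  is a ring homomorphism.
\end{dfn}

The next lemma is the idea which we take from \cite{fr,olberding}.

\begin{lem}
  \label{lem:twist}
  Let $0\ne a\in B$ and $\partial a=0$.  Then $\iota$ induces an
  isomorphism of $D/aD$ with $R[z]/aR[z]$.  That is,
  $\iota(D)+aR[z]=R[z]$, and $\iota(b)\in aR[z]$ if and only if
  $b\in aD$.
\end{lem}

\begin{proof}
  Given $b\in B$ and $v\in N$, choose $s$ with
  $v_s=(v-\partial b)/a$.  Then $\partial(b+ac_s)=v$.  So
  $b+ac_s\in D$, and $\iota(b+ac_s)$ is congruent to $b+v$ modulo
  $aR[z]$.

  Clearly $\iota(aD)\subseteq aR[z]$.  Conversely, suppose that
  $b=ab'$ and $\partial b=av$ with $b'\in B$ and $v\in N$.  Then
  $a\,\partial b'=av$.  Hence $\partial b'=v$ and $b'\in D$.
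\end{proof}

\begin{lem}
  \label{lem:D}
  The ring $D[x]$ has an ascending sequence of ideals, and it has an
  ideal which is not finitely generated.  If the range of $h$ does not
  exist, then $D$ is RS-Noetherian.
\end{lem}

\begin{proof}
  By Lemma \ref{lem:twist} with $a=z$, there is a homomorphism of $D$
  onto $R$, and hence one of $D[x]$ onto $R[x]$.  The preimages of the
  ideals $I_k$ of Theorem \ref{thm:chain} form an ascending sequence.
  Their union is the preimage of $U$.  This is an ideal which exists
  as a set and is not finitely generated.

  Now assume that the range of $h$ does not exist, and let
  $G_0\subseteq G_1\subseteq\cdots$ be finite subsets of $D$.  If
  $G_1\subseteq\{0\}$ there is nothing to prove, so let
  $0\ne b\in G_1$.  Put $a=b^2$.  Then $\partial a=0$, because the
  characteristic is $2$.  By Lemma \ref{lem:moda} there is a $k\ge1$
  such that $\iota(G_{k+1})\subseteq B\iota(G_k)+aR[z]$.  By Lemma
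  \ref{lem:twist} we have $G_{k+1}\subseteq DG_k+aD$.  Since
  $a\in DG_k$, it follows that $G_{k+1}\subseteq DG_k$.
\end{proof}

We have reached our main result.

\begin{thm}
  \label{thm:main}
  The following are pairwise equivalent over $\RCAo$.
  \begin{enumerate}
  \item $\ACAo$.
  \item If $R$ is a Noetherian ring, then so is $R[x_1,\ldots,x_n]$
    for every $n$.
  \item If $R$ is a Noetherian ring, then so is $R[x]$.
  \item If $D$ is a Noetherian integral domain, then so is $D[x]$.
  \item If $D$ is a Noetherian integral domain, then every ideal of
    $D[x]$ is finitely generated.
  \end{enumerate}
  The equivalences remain valid if ``Noetherian'' is replaced by
  ``RS-Noetherian'' in the hypotheses, in the conclusions, or in both.
\end{thm}

\begin{proof}
  By Lemma \ref{lem:defs} and Theorem \ref{thm:upper}, $\ACAo$ proves
  every version of statements 2--5.  Conversely, suppose that $\ACAo$
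  fails.  By \cite[Lemma III.1.3]{sosoa} there is a one-to-one
  function $h:\NN\to\NN$ whose range does not exist.  Let $D$ be the
  corresponding integral domain.  By Lemmas \ref{lem:D} and
  \ref{lem:defs}, $D$ is both RS-Noetherian and Noetherian, while
  $D[x]$ is neither and has an ideal which is not finitely generated.
  So every version of statements 2--5 fails.
\end{proof}

\begin{cor}
  There is a computable integral domain $D$ of Krull dimension $2$
  such that $D[x]$ has a computable ascending sequence of ideals,
  while every ascending sequence of ideals in $D$ computes the halting
  problem.
\end{cor}

\begin{proof}
  Let $h$ be a computable enumeration of the halting problem.  Since
  $b^2\in D$ for all $b\in B$, the ring $B=K[t,z]$ is integral over
  $D$, so $D$ has dimension $2$.  The construction is effective.
  Given an ascending sequence in $D$, apply Lemma \ref{lem:D} in the
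  $\omega$-model consisting of the sets computable from that sequence.
\end{proof}

\section{Basis theorems for single rings}
\label{sec:single}

We turn to the question of Hatzikiriakou and Simpson.  The rings below
are modeled on Nagata's example \cite[Appendix, Example 1]{nagata}.
Commutative Noetherian rings of arbitrary ordinal dimension were
constructed by Gulliksen \cite{gulliksen} and by Gordon and Robson
\cite{gordon-robson}.  What concerns us is the logical strength of
their chain conditions.

\begin{dfn}
  \label{dfn:RT}
  Within $\RCAo$, let $T\subseteq\NN^{<\NN}$ be a nonempty tree.  Let
  $P$ be the polynomial ring over $\QQ$ in indeterminates $x_\sigma$,
  one for each nonempty $\sigma\in T$.  For $\sigma\in T$ let
  $\pp_\sigma$ be the prime ideal of $P$ generated by those $x_\tau$
  for which $\tau$ is a nonempty initial segment of $\sigma$.  Put
  \[
  S=P\setminus\bigcup_{\sigma\in T}\pp_\sigma,\qquad R_T=S^{-1}P.
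  \]
\end{dfn}

Let $T_0\subseteq T$ be a finite subtree and let $P_0$ be its
polynomial ring.  For $\tau\in T$, let $\tau_0$ be the longest initial
segment of $\tau$ in $T_0$.  Then
\begin{equation}
  \label{eq:restrict}
  \pp_\tau\cap P_0=\pp_{\tau_0}\cap P_0.
\end{equation}
So membership in $S$ is decidable, and the integral domain $R_T$
exists.

\emph{Nagata's ring} is obtained when $T$ consists of one branch of
each length $n\ge1$, the branches meeting only at the root.  In this
case we write the indeterminates as $x_{n,j}$ with $1\le j\le n$, and
$S$ is the complement of the union of the ideals
$\pp_n=(x_{n,1},\ldots,x_{n,n})$.

\begin{thm}
  \label{thm:nagata}
  The following are pairwise equivalent over $\RCAo$.
  \begin{enumerate}
  \item $\WO(\omega^\omega)$.
  \item Nagata's ring is Hilbertian.
  \item Nagata's ring is Noetherian.
  \end{enumerate}
\end{thm}

\begin{proof}
  For $1\limp2$, let $\langle f_i\rangle_{i\in\NN}$ be a sequence in
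  Nagata's ring.  After clearing denominators we may assume that
  $f_i\in P$.  We may also assume that some term $a$ of the sequence
  is a nonconstant polynomial, the other cases being trivial.  Choose
  $n$ so that $a$ involves only the $x_{m,j}$ with $m\le n$.  Let
  $P'=\QQ[x_{m,j}\mid m>n]$ and let $F$ be its field of fractions.  By
  \cite[Theorem 2.7]{hbt}, $\WO(\omega^\omega)$ implies that every
  polynomial ring in finitely many indeterminates over a countable
  field is Hilbertian.  Apply this to $F[x_{m,j}\mid m\le n]$.  We
  obtain a $k$ such that the ideal $J=(f_0,\ldots,f_k)$ of $P$
  contains $a$, and for each $i$ there is a nonzero $g\in P'$ with
  $gf_i\in J$.

  If $g$ is constant then $f_i\in J$.  Otherwise $g$ and $a$ are
  nonconstant polynomials in disjoint sets of indeterminates, and
  reduction modulo any $\pp_m$ leaves one of them unchanged.  Hence
  $g+a\in S$.  As $(g+a)f_i\in J$, we get $f_i\in S^{-1}J$ in either
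  case.

  The implication $2\limp3$ is contained in Lemma \ref{lem:defs}.

  For $3\limp1$, suppose that $\WO(\omega^\omega)$ fails.  Then for
  some $n$ there is a lexicographically descending sequence
  $e_0>e_1>\cdots$ in $\NN^n$.  For nonzero $f\in P$, regard $f$ as a
  polynomial in $x_{n,1},\ldots,x_{n,n}$, and let $v(f)$ be the
  lexicographically least exponent vector occurring in it.  We have
  $v(fg)=v(f)+v(g)$, and $v(g)=0$ for $g\in S$.  So the sets
  \[
  \{f/g\mid g\in S,\text{ and }f=0\text{ or }v(f)\ge e_k\}
  \qquad(k\in\NN)
  \]
  form an ascending sequence of ideals in Nagata's ring.
\end{proof}

As in \cite[\S1]{hs}, it follows that the basis theorem for Nagata's
ring is not finitistically reducible.  Other trees give stronger basis
theorems.

\begin{thm}
  \label{thm:tree}
  It is provable in $\ACAo$ that $R_T$ is Noetherian if and only if
  $T$ has no infinite path.
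\end{thm}

\begin{proof}
  The ideals $S^{-1}\pp_\sigma$, for $\sigma$ along an infinite path,
  form an ascending sequence.  Conversely, suppose that $R_T$ is not
  Noetherian.  Choose $f_0,f_1,\ldots$ in $P$ with
  $f_k\notin S^{-1}J_k$, where $J_k$ is the ideal of $P$ generated by
  the $f_i$ with $i<k$.  Say that $k$ is \emph{new at} $\tau\in T$ if
  there is no $g\in P\setminus\pp_\tau$ with $gf_k\in J_k$.

  Every $k$ is new at some $\tau$.  To see this, take a finite subtree
  $T_0$ with $f_0,\ldots,f_k\in P_0$.  Suppose that for each
  $\tau\in T_0$ there is a $g_\tau\notin\pp_\tau$ with
  $g_\tau f_k\in J_k$.  Regard $g_\tau$ as a polynomial over $P_0$ in
  the remaining indeterminates.  Replacing it by a suitable one of its
  coefficients, we may assume that $g_\tau\in P_0$.  Some
  $\QQ$-linear combination $g$ of the $g_\tau$ lies outside all of the
  finitely many $\pp_\tau$, $\tau\in T_0$.  By (\ref{eq:restrict}) we
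  have $g\in S$.  But $gf_k\in J_k$, a contradiction.

  Call $\sigma\in T$ \emph{active} if infinitely many $k$ are new at
  $\sigma$ or at some extension of $\sigma$.  This is an arithmetical
  property, and the root is active.  It suffices to show that every
  active $\sigma$ has an active immediate successor.

  The local ring of $P$ at $\pp_\sigma$ is a localization of a
  polynomial ring in finitely many indeterminates over a field.  By
  Theorem \ref{thm:upper} and Lemma \ref{lem:defs}, there is therefore
  a $k_0$ such that for every $k$ we have $gf_k\in J_{k_0}$ for some
  $g\notin\pp_\sigma$.  Take a finite subtree $T_0$ containing
  $\sigma$ such that $f_i\in P_0$ for all $i<k_0$.  Let $C$ be the
  localization of $P_0/(J_{k_0}\cap P_0)$ at $\pp_\sigma\cap P_0$, and
  let $y$ stand for the indeterminates outside $T_0$.  Fix $k\ge k_0$
  and a corresponding $g$.  In $C[y]$ we have $gf_k=0$, and some
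  coefficient of $g$ is a unit.  McCoy's theorem \cite{mccoy} says
  that a zero divisor in a polynomial ring is annihilated by a nonzero
  constant.  Hence $f_k=0$ in $C[y]$.  This means that
  $g'f_k\in J_{k_0}$ for some $g'\in P_0\setminus\pp_\sigma$.

  By (\ref{eq:restrict}), it follows that no $k\ge k_0$ is new at any
  $\tau$ with $\tau_0=\sigma$.  Every other extension of $\sigma$
  passes through one of the finitely many immediate successors of
  $\sigma$ in $T_0$.  One of these successors must be active.
\end{proof}

\begin{cor}
  For every $\Pi^1_1$ sentence $\varphi$ there is a computable
  integral domain whose ascending chain condition is equivalent to
  $\varphi$ over $\ACAo$.  The set of indices of computable Noetherian
  rings is $\Pi^1_1$ complete.
\end{cor}

\begin{proof}
  By the normal form theorem \cite[Lemma V.1.4]{sosoa}, $\ACAo$ proves
  that $\varphi$ holds if and only if a certain primitive recursive
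  tree $T$ has no infinite path.  Apply Theorem \ref{thm:tree}.  The
  second assertion holds because being Noetherian is a $\Pi^1_1$
  property and $R_T$ is computable uniformly from $T$.
\end{proof}

For example, let $T$ be the tree of finite descending sequences of
standard notations for ordinals below $\Gamma_0$.  Then $R_T$ is a
Noetherian integral domain whose basis theorem is unprovable in
$\ATRo$.

\section{Some open questions}
\label{sec:future}

We close with three questions which our methods do not settle.

First, Theorem \ref{thm:main} takes a chain condition as its
hypothesis.  What is the strength of the statement that, if every
ideal of $R$ is finitely generated, then so is every ideal of $R[x]$?
It is provable in $\ACAo$, by \S\ref{sec:acc}.  Our ring $R$ does not
give a reversal, because its ideal $M$ exists in $\RCAo$ and is not
finitely generated.

Second, consider the statement that if $R$ is Hilbertian then so is
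$R[x]$.  It holds in every $\omega$-model of $\RCAo$, since the ideals
of leading coefficients used in the textbook proof are $\Sigma^0_1$
definable.  How much induction does it require?

Third, the domain of \S\ref{sec:domain} has positive characteristic
and is not integrally closed.  Does the basis theorem still imply
$\ACAo$ when it is restricted to integrally closed domains, or to
unique factorization domains?

\phantomsection
\end{document}
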